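\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakj}{\mathfrak{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
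\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Generalized multiplicities via Hilbert functions]{Generalized Multiplicities of Maximal Minors and Sub-Maximal Pfaffians via Hilbert Functions of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the coordinate ring of the space of complex $m\times n$ matrices with $m>n$ (resp.\ skew-symmetric matrices of size $2n+1$), and let $I$ be the ideal of maximal minors (resp.\ sub-maximal pfaffians). Jiamin Li proved that the generalized multiplicities of $I$ equal the degree of a Grassmannian (resp.\ an orthogonal Grassmannian) $G$. We give a short proof by showing that the relevant local cohomology module of $S/I^D$ is the space of sections of a line bundle on $G$. This also gives its exact length for every $D$.
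\end{abstract}

\maketitle

\section{Introduction}
Let $S=\CC[x_{ij}]$, with homogeneous maximal ideal $\frakm$, where $[x_{ij}]$ is either a generic $m\times n$ matrix with $m>n\geq 1$ or a generic skew-symmetric matrix of size $2n+1\geq 3$. Write $I_n$ for the ideal of maximal minors in the first case and $\Pf_{2n}$ for the ideal of $2n\times 2n$ pfaffians in the second. Li \cite[Theorems 1.1 and 1.2]{Li} determined the asymptotic lengths of the local cohomology modules of the thickenings defined by these ideals. We give a simpler proof of both of her theorems, in the following sharper form.

\begin{theorem}[Theorem \ref{thm:minors}]\label{main1}
Let $I=I_n$ and $d,D\geq 1$. Set $h(t)=0$ for $t<0$ and
\begin{equation}\label{eq:h1}
h(t)=\prod_{i=1}^{n}\prod_{k=1}^{m}\frac{t+i+k-1}{i+k-1}\qquad\text{for }t\geq 0.
\end{equation}
\begin{enumerate}
\item For $j\neq n^2-1$, each of $H^j_\frakm(S/I^D)$ and $H^j_\frakm(I^{d-1}/I^d)$ vanishes or has infinite length.
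\item For $j=n^2-1$,
\[
\ell(H^j_\frakm(S/I^D))=h(D-n),\qquad \ell(H^j_\frakm(I^{d-1}/I^d))=h(d-n)-h(d-n-1).
\]
These finite lengths are nonzero exactly when $D\geq n$, resp.\ $d\geq n$.
\item For $j=n^2-1$ and $N=mn$,
\[
\lim_{D\to\infty}\frac{N!\,\ell(H^j_\frakm(S/I^D))}{D^{N}}
=\lim_{d\to\infty}\frac{(N-1)!\,\ell(H^j_\frakm(I^{d-1}/I^d))}{d^{N-1}}
=N!\prod_{i=0}^{n-1}\frac{i!}{(m+i)!}.
\]
\end{enumerate}
\end{theorem}

The function \eqref{eq:h1} is the Hilbert function of the Grassmannian $G(n,m+n)$, so the number in (3) is its degree. For pfaffians the same role is played by the orthogonal Grassmannian $OG(2n,4n+1)$ in its spinor embedding.

\begin{theorem}[Theorem \ref{thm:pf}]\label{main2}
Let $I=\Pf_{2n}$ and $d,D\geq 1$. Set $h(t)=0$ for $t<0$ and
\begin{equation}\label{eq:h2}
h(t)=\prod_{0\leq i<k\leq 2n}\frac{t+i+k}{i+k}\qquad\text{for }t\geq 0.
\end{equation}
\begin{enumerate}
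\item For $j\neq 2n^2-n-1$, each of $H^j_\frakm(S/I^D)$ and $H^j_\frakm(I^{d-1}/I^d)$ vanishes or has infinite length.
\item For $j=2n^2-n-1$,
\[
\ell(H^j_\frakm(S/I^D))=h(D-2n+1),\qquad \ell(H^j_\frakm(I^{d-1}/I^d))=h(d-2n+1)-h(d-2n).
\]
These finite lengths are nonzero exactly when $D\geq 2n-1$, resp.\ $d\geq 2n-1$.
\item For $j=2n^2-n-1$ and $N=2n^2+n$,
\[
\lim_{D\to\infty}\frac{N!\,\ell(H^j_\frakm(S/I^D))}{D^{N}}
=\lim_{d\to\infty}\frac{(N-1)!\,\ell(H^j_\frakm(I^{d-1}/I^d))}{d^{N-1}}
=N!\prod_{i=0}^{n-1}\frac{(2i)!}{(2n+1+2i)!}.
\]
\end{enumerate}
\end{theorem}

Limits of this kind extend the Hilbert--Samuel multiplicity to ideals that are not $\frakm$-primary. For $j=0$ their existence was studied in \cite{CHST,Cu}, and they were computed for non-maximal minors and pfaffians in \cite{JMV}. Dao and Monta\~no \cite{DM} considered higher cohomological indices. We use the following notation.

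\begin{defn}[see \cite{DM,Li}]
Let $N=\dim S$. When the lengths are finite and the limits exist, the \emph{generalized multiplicities} of $I$ are
\[
\epsilon^j(I)=\lim_{D\to\infty}\frac{N!\,\ell(H^j_\frakm(S/I^D))}{D^N},\qquad
\frakj^j(I)=\lim_{d\to\infty}\frac{(N-1)!\,\ell(H^j_\frakm(I^{d-1}/I^d))}{d^{N-1}}.
\]
\end{defn}

Kenkel \cite{Ke} found the exact lengths for $m\times 2$ matrices. Li's proof of the general case starts from the decompositions of $\Ext$ modules due to Raicu \cite{Ra} and Perlman \cite{Pe}, and from the injectivity theorems of Raicu, Weyman and Witt \cite{RWW}. It adds up the dimensions of the irreducible summands, turns the sum into an integral by the Euler--Maclaurin formula, and evaluates the integral by Selberg's formula. The Grassmannians are then recognized from the resulting numbers. Later work of Simper \cite{Si} and of Li and Perlman \cite{LP} describes the module structure of these local cohomology and $\Ext$ modules.

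In our proof the Grassmannians appear before anything is counted. The ideal $I$ becomes locally principal on a vector bundle over a smaller Grassmannian. Local cohomology along the zero section of a vector bundle is, up to a twist, the ring of functions on the dual bundle. The key observation is that \emph{this dual bundle is an open subset of $G(n,m+n)$, resp.\ $OG(2n,4n+1)$, whose complement has codimension at least two}. Sections extend across the complement, so the length is a value of the Hilbert function, and there is no sum or integral to evaluate. We assume no result of \cite{Li,Ra,Pe,RWW}. Besides basic algebraic geometry, we use only the textbook facts recalled in Section 2.

The vector bundle on which $I$ becomes locally principal is taken from \cite{RWW}. Our Lemma \ref{lem:push} and Proposition \ref{prop:lc} are versions of \cite[Lemma 4.1, Theorem 3.1 and the proof of Theorem 4.5]{RWW} and of their pfaffian analogues, and we include short direct proofs. The open subsets are also classical, being open Bia\l ynicki-Birula cells \cite{BB}. What we add is the link between the two, which we have not seen elsewhere.

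\medskip
\textbf{Organization.} Section 2 collects the standard tools. Section 3 describes the local cohomology modules for both families of ideals at once. We deduce Theorem \ref{main1} in Section 4 and Theorem \ref{main2} in Section 5, and close with two questions in Section 6.

\medskip
\textbf{Notations.} We write $\ell$ for length. For an $\frakm$-torsion module, such as $H^j_\frakm(M)$, it equals the dimension over $\CC$. The set of partitions with at most $q$ parts is $\cP(q)$, and $(1^q)=(1,\dots,1)\in\ZZ^q$. Tensor powers of a line bundle $L$ are written $L^t$. The \emph{total space} of a vector bundle $\cE$ on $B$ is $\Spec_B\Sym(\cE^*)$, whose points are the vectors in the fibers of $\cE$.

\section{Preliminaries on Schur functors and Grassmannians}
Let $W$ be a vector space or a vector bundle of rank $q$. For a dominant weight $\lambda=(\lambda_1\geq\dots\geq\lambda_q)$, let $S_\lambda W$ be the corresponding Schur functor. It satisfies
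\[
S_\lambda W\otimes\det W=S_{\lambda+(1^q)}W,\qquad (S_\lambda W)^*=S_{(-\lambda_q,\dots,-\lambda_1)}W.
\]
The Cauchy formulas \cite[Corollary 2.3.3, Proposition 2.3.8]{We} state that, functorially in $W$,
\begin{equation}\label{eq:cauchy}
\Sym(W\otimes\CC^n)=\bigoplus_{\lambda\in\cP(n)}S_\lambda W\otimes S_\lambda\CC^n,\qquad
\Sym({\textstyle\bigwedge^2}W)=\bigoplus_{\lambda_1=\lambda_2,\ \lambda_3=\lambda_4,\ \dots}S_\lambda W.
\end{equation}
Here $\lambda$ runs over partitions, and $S_\lambda W=0$ if $\lambda$ has more than $q$ parts.

\begin{theorem}[Bott, see {\cite[Corollary 4.1.9]{We}}]\label{thm:bott}
Let $\dim V=v$, let $B$ be the Grassmannian of $q$-dimensional quotients of $V$, where $0<q<v$, and let $Q$ be its tautological quotient bundle. Let $\mu\in\ZZ^q$ be dominant.
\begin{enumerate}
\item If $\mu_q\geq 0$, the natural map $S_\mu V\to H^0(B,S_\mu Q)$ is an isomorphism, and $S_\mu Q$ has no higher cohomology.
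\item In general, $H^i(B,S_\mu Q)\neq 0$ if and only if none of the numbers $\mu_k-k$ lies in the interval $[-v,-q-1]$ and $i=(v-q)\cdot\#\{k:\mu_k-k<-v\}$.
\end{enumerate}
\end{theorem}

If $G$ is a smooth projective variety with $\Pic G\cong\ZZ$, we write $\cO_G(1)$ for the ample generator and $h_G(t)=\dim H^0(G,\cO_G(t))$. Thus $h_G(t)=0$ for $t<0$.

\begin{theorem}[Borel--Weil and Weyl, see {\cite[\S23.3, Corollary 24.6]{FH}}]\label{thm:weyl}
Let $G$ be the quotient of a simple algebraic group by the maximal parabolic subgroup attached to a fundamental weight $\varpi$, and let $\rho$ be half the sum of the positive roots. Then $\Pic G\cong\ZZ$ and
\[
h_G(t)=\prod_{\alpha>0}\frac{(t\varpi+\rho,\alpha)}{(\rho,\alpha)}\qquad\text{for }t\geq 0.
\]
\end{theorem}

The next lemma takes the place of all summations.

\begin{lemma}\label{lem:extend}
Let $B$ and $G$ be smooth projective varieties with Picard group $\ZZ$, and let $L=\cO_B(1)$. Suppose that the total space $U$ of a vector bundle $\cE$ on $B$ is isomorphic to an open subset of $G$. Then
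\[
H^0(B,\Sym(\cE^*)\otimes L^t)\cong H^0(G,\cO_G(t))\qquad\text{for all }t\in\ZZ.
\]
\end{lemma}

\begin{proof}
Since $p:U\to B$ is a vector bundle, $\Pic U$ is infinite cyclic, generated by $p^*L$. Since $G$ is smooth, the restriction $\Pic G\to\Pic U$ is surjective, and hence an isomorphism. A prime divisor contained in $G\setminus U$ would give a nonzero element of its kernel, so $G\setminus U$ has codimension at least two. Moreover $\cO_G(1)|_U\cong p^*L^{\pm1}$, and the sign is $+$ because $\cO_G(1)$ is ample on the zero section. Sections of line bundles extend across codimension two, so
\[
H^0(G,\cO_G(t))=H^0(U,p^*L^t)=H^0(B,\Sym(\cE^*)\otimes L^t).\qedhere
\]
\end{proof}

\section{Decompositions of local cohomology modules of thickenings}
We treat the two families together, using the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
I & v & q & F(W) & r & a\\ \hline
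I_n & m & n & W\otimes\CC^n & n^2 & n\\
\Pf_{2n} & 2n+1 & 2n & \bigwedge^2W & 2n^2-n & 2n-1
\end{array}
\]
Let $V=\CC^v$, so that $S=\Sym F(V)$. With $B$ and $Q$ as in Theorem \ref{thm:bott}, put
\[
L=\det Q=\cO_B(1),\qquad \cE=F(Q),\qquad \cA=\Sym\cE.
\]
Then $\cE$ has rank $r$ and $\det\cE\cong L^a$. The surjection $F(V)\otimes\cO_B\to\cE$ makes $\cA$ a sheaf of $S$-algebras, and $\frakm\cA$ is its ideal of elements of positive degree.

Write \eqref{eq:cauchy} as $\Sym F(W)=\bigoplus_\lambda(S_\lambda W)^{\oplus b_\lambda}$. For both $W=V$ and $W=Q$, only partitions $\lambda\in\cP(q)$ contribute, and these satisfy $b_{\lambda+(1^q)}=b_\lambda$. All sums below are over $\cP(q)$.

There is a natural map $\bigwedge^qW\to\Sym^nF(W)$. It sends $w_1\wedge\dots\wedge w_q$ to the determinant of $[w_i\otimes e_k]$, where $e_1,\dots,e_n$ is the standard basis of $\CC^n$, resp.\ to the pfaffian of $[w_i\wedge w_k]$. For $W=V$ its image generates $I$. For $W=Q$ it embeds $L$ in $\cA$, and we let $\cJ\subset\cA$ be the ideal generated by $L$.

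Locally on $B$, the algebra $\cA$ is the polynomial ring of a generic (resp.\ skew-symmetric) $q\times q$ matrix, and $\cJ$ is generated by its determinant (resp.\ pfaffian) $f$. Multiplication therefore identifies $L^e\otimes\cA$ with $\cJ^e$. The inclusion $\cJ^e\subset\cA$ comes from an inclusion of $\GL_q$-representations, so comparing multiplicities gives
\begin{equation}\label{eq:J}
\cJ^e=\bigoplus_{\lambda_q\geq e}(S_\lambda Q)^{\oplus b_\lambda}\qquad\text{for }e\geq 0.
\end{equation}
In particular $\cJ^e$ is a direct summand of the graded $\cO_B$-module $\cA$.

\begin{lemma}\label{lem:push}
For $e\geq 0$ we have $H^0(B,\cJ^e)=I^e$, and $\cJ^e$ has no higher cohomology.
\end{lemma}

\begin{proof}
By \eqref{eq:J} and Theorem \ref{thm:bott}(1), the higher cohomology vanishes, $S\to H^0(\cA)$ is an isomorphism, and $H^0(L)=\bigwedge^qV$ is the span of the generators of $I$. For $\lambda\in\cP(q)$, the multiplication map
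\[
H^0(L)\otimes H^0(S_\lambda Q)\longrightarrow H^0(L\otimes S_\lambda Q)=S_{\lambda+(1^q)}V
\]
is nonzero and $\GL(V)$-equivariant, and its target is irreducible. Hence it is surjective. As $\cJ^{e+1}=L\otimes\cJ^e$, we get $H^0(\cJ^{e+1})=I\cdot H^0(\cJ^e)$, and the lemma follows by induction on $e$.
\end{proof}

\begin{prop}\label{prop:lc}
Let $0\leq c<d$ and
\[
\cK=\bigoplus_{\lambda_q<d-c}\big((S_\lambda Q)^*\otimes L^{d-a}\big)^{\oplus b_\lambda}.
\]
Then $H^j_\frakm(I^c/I^d)\cong H^{j-r+1}(B,\cK)$ for all $j$, and there is a split exact sequence of $\cO_B$-modules
\begin{equation}\label{eq:split}
0\longrightarrow\cK\longrightarrow\Sym(\cE^*)\otimes L^{d-a}\longrightarrow\Sym(\cE^*)\otimes L^{c-a}\longrightarrow0.
\end{equation}
\end{prop}

\begin{proof}
Let $C^\bullet$ be the \v Cech complex on the variables of $S$, so that $H^j_\frakm(M)=H^j(C^\bullet\otimes_SM)$. For a quasi-coherent $\cA$-module $\cM$, let $\cH^i(\cM)$ be the $i$-th cohomology sheaf of $C^\bullet\otimes_S\cM$.

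Locally $\cA=\cO_B[y_1,\dots,y_r]$ and $\frakm\cA=(y_1,\dots,y_r)$. Hence $\cH^i(\cA)=0$ for $i\neq r$, and $\cH^r(\cA)$ has a local basis consisting of the monomials in the $y_k$ with all exponents negative. Its part of degree $-r$ is spanned by $1/(y_1\cdots y_r)$ and is the line bundle $(\det\cE)^{-1}=L^{-a}$. Multiplication into this degree pairs the part of degree $-r-k$ perfectly with $\cA_k$; see \cite[Theorem III.5.1, Exercise III.8.4]{Ha}. Writing $(-)^\vee$ for the graded $\cO_B$-dual, we obtain $\cH^r(\cA)=\cA^\vee\otimes L^{-a}$ as $\cA$-modules. Since $\cJ^e=L^e\otimes\cA$, it follows that
\[
\cH^r(\cJ^e)=\cA^\vee\otimes L^{e-a},\qquad \cH^i(\cJ^e)=0\quad\text{for }i\neq r.
\]

The inclusion $\cJ^d\subset\cJ^c$ is locally multiplication by $f^{d-c}$, which acts on $\cA^\vee$ by $\phi\mapsto\phi(f^{d-c}\,\cdot\,)$. So $\cH^r(\cJ^d)\to\cH^r(\cJ^c)$ is the restriction map $\cA^\vee\to(\cJ^{d-c})^\vee$ tensored with $L^{d-a}$. By \eqref{eq:J}, this is a split surjection with kernel $\cK$. In characteristic zero $\cA^\vee\cong\Sym(\cE^*)$, which gives \eqref{eq:split}.

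Now take $\cM=\cJ^c/\cJ^d$, and compute the $j$-th hypercohomology of $C^\bullet\otimes_S\cM$ in two ways. By the long exact sequence, the only cohomology sheaf of this complex is $\cH^{r-1}(\cM)=\cK$. So the hypercohomology is $H^{j-r+1}(B,\cK)$. On the other hand, Lemma \ref{lem:push} shows that $\cM$ is acyclic with global sections $I^c/I^d$. Cohomology on $B$ commutes with direct limits, hence with localization at elements of $S$. So $C^\bullet\otimes_S\cM$ is a complex of acyclic sheaves with global sections $C^\bullet\otimes_SI^c/I^d$, and its hypercohomology is $H^j_\frakm(I^c/I^d)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that the total space of $\cE$ is an open subset of a smooth projective variety $G$ with $\Pic G\cong\ZZ$. Then $H^{r-1}_\frakm(S/I^d)\cong H^0(G,\cO_G(d-a))$ for $d\geq1$, and
\[
\ell(H^{r-1}_\frakm(I^c/I^d))=h_G(d-a)-h_G(c-a)\qquad\text{for }0\leq c<d.
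\]
\end{corollary}

\begin{proof}
Take global sections in the split sequence \eqref{eq:split} and apply Lemma \ref{lem:extend}. For $c=0$ the last term is $H^0(G,\cO_G(-a))=0$.
\end{proof}

\begin{corollary}\label{cor:infinite}
If $0\leq c<d$ and $j\neq r-1$, then $H^j_\frakm(I^c/I^d)$ vanishes or has infinite length.
\end{corollary}

\begin{proof}
If $n=1$, then $I=\frakm$ and $r=1$, so the module vanishes. Let $n\geq2$ and suppose that it is nonzero. By Proposition \ref{prop:lc}, we have $i:=j-r+1>0$, and $H^i(B,S_\mu Q)\neq0$ for some summand
\[
S_\mu Q=(S_\lambda Q)^*\otimes L^{d-a},\qquad \mu=(d-a-\lambda_q,\dots,d-a-\lambda_1),
\]
of $\cK$. By Theorem \ref{thm:bott}(2), the decreasing sequence $\nu_k=\mu_k-k$ avoids $[-v,-q-1]$, and $\nu_q<-v$. For pfaffians, $\lambda_1=\lambda_2$ gives $\nu_{q-1}=\nu_q+1\leq-v$, and so $\nu_{q-1}<-v$ as well.

Add any integer $s\geq0$ to $\lambda_1$ in the case of minors, and to both $\lambda_1$ and $\lambda_2$ in the case of pfaffians. The new partition still occurs in $\cK$, because $b_\lambda$ stays nonzero and $\lambda_q$ is unchanged (as $n\geq2$). We have only lowered terms $\nu_k$ that were already below $-v$, so $H^i$ stays nonzero by Theorem \ref{thm:bott}(2). Thus infinitely many summands of $\cK$ contribute to $H^i(B,\cK)$.
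\end{proof}

\section{Multiplicities of maximal minors}
In this section $I=I_n$, so that $r=n^2$, $a=n$ and $\cE=Q^{\oplus n}$. Let $h$ be the function \eqref{eq:h1}.

\begin{theorem}\label{thm:minors}
Let $0\leq c<d$.
\begin{enumerate}
\item For $j\neq n^2-1$, the module $H^j_\frakm(I^c/I^d)$ vanishes or has infinite length.
\item $\ell(H^{n^2-1}_\frakm(I^c/I^d))=h(d-n)-h(c-n)$, which is nonzero exactly when $d\geq n$.
\item $\displaystyle\epsilon^{n^2-1}(I)=\frakj^{n^2-1}(I)=(mn)!\prod_{i=0}^{n-1}\frac{i!}{(m+i)!}$.
\end{enumerate}
\end{theorem}

Theorem \ref{main1} consists of the cases $c=0$ and $c=d-1$. We first supply the open embedding required by Corollary \ref{cor:finite}.

\begin{prop}\label{prop:minors}
The total space of $Q^{\oplus n}$ is an open subset of $G=G(n,m+n)$. Moreover $\Pic G\cong\ZZ$ and $h_G=h$.
\end{prop}

\begin{proof}
View $G$ as the Grassmannian of rank $n$ quotients of $V\oplus\CC^n$. The total space of $Q^{\oplus n}$ parametrizes rank $n$ quotients $V\to T$ together with a linear map $\CC^n\to T$. Equivalently, it parametrizes rank $n$ quotients $V\oplus\CC^n\to T$ whose restriction to $V$ is surjective. This is an open condition on $G$.

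Apply Theorem \ref{thm:weyl} to $\mathrm{SL}_{m+n}$ and $\varpi=(1^n,0^m)$. The positive roots not orthogonal to $\varpi$ are $\alpha=\varepsilon_{n+1-i}-\varepsilon_{n+k}$ for $1\leq i\leq n$ and $1\leq k\leq m$. They satisfy $(\varpi,\alpha)=1$ and $(\rho,\alpha)=i+k-1$, which gives \eqref{eq:h1}.
\end{proof}

\begin{example}
For $n=2$, Corollary \ref{cor:finite} and Proposition \ref{prop:minors} give
\[
\ell(H^3_\frakm(S/I^D))=h(D-2)=\frac1{m+1}\binom{m+D-2}{m}\binom{m+D-1}{m},
\]
which is Kenkel's formula \cite[Theorem 1.1]{Ke}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
(1) This is Corollary \ref{cor:infinite}.

(2) The formula follows from Corollary \ref{cor:finite} and Proposition \ref{prop:minors}. The last assertion holds because $h$ vanishes for $t<0$ and is positive and strictly increasing for $t\geq0$.

(3) For $t\geq0$, the function $h$ is a polynomial of degree $N=mn=\dim S$ with leading coefficient
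\[
\gamma=\prod_{i=1}^n\frac{1}{i(i+1)\cdots(i+m-1)}=\prod_{i=0}^{n-1}\frac{i!}{(m+i)!}.
\]
By (2), the length for $S/I^D$ is $\gamma D^N+O(D^{N-1})$, and the length for $I^{d-1}/I^d$ is $N\gamma d^{N-1}+O(d^{N-2})$. Both multiplicities therefore equal $N!\,\gamma$.
\end{proof}

\section{Multiplicities of sub-maximal Pfaffians}
In this section $I=\Pf_{2n}$, so that $r=2n^2-n$, $a=2n-1$ and $\cE=\bigwedge^2Q$. Let $h$ be the function \eqref{eq:h2}.

\begin{theorem}\label{thm:pf}
Let $0\leq c<d$.
\begin{enumerate}
\item For $j\neq 2n^2-n-1$, the module $H^j_\frakm(I^c/I^d)$ vanishes or has infinite length.
\item $\ell(H^{2n^2-n-1}_\frakm(I^c/I^d))=h(d-2n+1)-h(c-2n+1)$, which is nonzero exactly when $d\geq 2n-1$.
\item $\displaystyle\epsilon^{2n^2-n-1}(I)=\frakj^{2n^2-n-1}(I)=(2n^2+n)!\prod_{i=0}^{n-1}\frac{(2i)!}{(2n+1+2i)!}$.
\end{enumerate}
\end{theorem}

Again the cases $c=0$ and $c=d-1$ give Theorem \ref{main2}. Equip $V\oplus V^*$ with the quadratic form $(x,\phi)\mapsto\phi(x)$. Its maximal isotropic subspaces $W$ have dimension $2n+1$ and form two isomorphic connected families, distinguished by the parity of $\dim(W\cap V)$. Let $G$ be the family where this dimension is odd. It is the spinor variety, and it is isomorphic to $OG(2n,4n+1)$; see \cite[\S23.3]{FH}.

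\begin{prop}\label{prop:pf}
The total space of $\bigwedge^2Q$ is an open subset of $G$. Moreover $\Pic G\cong\ZZ$ and $h_G=h$.
\end{prop}

\begin{proof}
Let $U\subset G$ be the open subset where $\dim(W\cap V)=1$. For $W\in U$, put $K=W\cap V$ and $T=V/K$, so that $T$ is a point of $B$. Since $W$ is orthogonal to $K$, it lies in $V\oplus T^*$. Then $W/K$ is a $2n$-dimensional isotropic subspace of $T\oplus T^*$ that meets $T$ trivially. It is therefore the graph of an alternating map $T^*\to T$, that is, of an element $\omega\in\bigwedge^2T$. Conversely, given $(T,\omega)$, the preimage in $V\oplus T^*$ of the graph of $\omega$ is a point of $U$. These constructions are mutually inverse. They are morphisms, since the projection $W\to V^*$ has constant rank on $U$, so that the lines $K$ form a subbundle.

Apply Theorem \ref{thm:weyl} to $\mathrm{Spin}_{4n+2}$. Use coordinates indexed by $0,\dots,2n$, with positive roots $\varepsilon_k\pm\varepsilon_i$ for $i<k$. Then $\rho=\sum_k k\varepsilon_k$ and $\varpi=\frac12\sum_k\varepsilon_k$. The roots $\varepsilon_k-\varepsilon_i$ contribute the factor $1$, and $\varepsilon_k+\varepsilon_i$ contributes $(t+i+k)/(i+k)$. This gives \eqref{eq:h2}.
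\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
(1) This is Corollary \ref{cor:infinite}.

(2) This follows from Corollary \ref{cor:finite} and Proposition \ref{prop:pf}, since $h$ is again positive and strictly increasing for $t\geq0$.

(3) For $t\geq0$, the function $h$ is a polynomial of degree $N=\binom{2n+1}{2}=\dim S$ with leading coefficient
\[
\gamma=\prod_{k=1}^{2n}\frac{(k-1)!}{(2k-1)!}=\frac{0!\,1!\,2!\cdots(2n-1)!}{1!\,3!\,5!\cdots(4n-1)!}=\prod_{i=0}^{n-1}\frac{(2i)!}{(2n+1+2i)!}.
\]
As in the proof of Theorem \ref{thm:minors}(3), both multiplicities equal $N!\,\gamma$.
\end{proof}

\section{Open questions}
We used characteristic zero in Bott's theorem and in the splitting \eqref{eq:split}, whereas Lemma \ref{lem:extend} does not depend on it. We also used a vector bundle on which $I$ becomes locally principal, and we do not know a substitute for it in the case of sub-maximal minors of a symmetric matrix. This leaves two questions.

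\begin{question}\leavevmode
\begin{enumerate}
\item Which parts of Theorems \ref{thm:minors} and \ref{thm:pf} remain true in positive characteristic?
\item Li \cite[Question 7.1]{Li} asks whether sub-maximal symmetric minors lead to the degree of a Lagrangian Grassmannian. Is there an analogue of Corollary \ref{cor:finite} for these ideals?
\end{enumerate}
\end{question}

\begin{thebibliography}{CHST}

\bibitem[BB]{BB}
A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[Cu]{Cu}
S.~D.~Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

\bibitem[CHST]{CHST}
S.~D.~Cutkosky, H.~T.~H\`a, H.~Srinivasan and E.~Theodorescu, \emph{Asymptotic behavior of the length of local cohomology}, Canad. J. Math. \textbf{57} (2005), 1178--1192.

\bibitem[DM]{DM}
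H.~Dao and J.~Monta\~no, \emph{Length of local cohomology of powers of ideals}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3483--3503.

\bibitem[FH]{FH}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics \textbf{129}, Springer, 1991.

\bibitem[Ha]{Ha}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[JMV]{JMV}
J.~Jeffries, J.~Monta\~no and M.~Varbaro, \emph{Multiplicities of classical varieties}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1033--1055.

\bibitem[Ke]{Ke}
J.~Kenkel, \emph{Lengths of local cohomology of thickenings}, arXiv:1912.02917.

\bibitem[Li]{Li}
J.~Li, \emph{On the generalized multiplicities of maximal minors and sub-maximal pfaffians}, arXiv:2205.09657.

\bibitem[LP]{LP}
J.~Li and M.~Perlman, \emph{Socle degrees for local cohomology modules of thickenings of maximal minors and sub-maximal Pfaffians}, arXiv:2212.06899.

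\bibitem[Pe]{Pe}
M.~Perlman, \emph{Regularity and cohomology of Pfaffian thickenings}, J. Commut. Algebra \textbf{13} (2021), 523--548.

\bibitem[Ra]{Ra}
C.~Raicu, \emph{Regularity and cohomology of determinantal thickenings}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 248--280.

\bibitem[RWW]{RWW}
C.~Raicu, J.~Weyman and E.~E.~Witt, \emph{Local cohomology with support in ideals of maximal minors and sub-maximal Pfaffians}, Adv. Math. \textbf{250} (2014), 596--610.

\bibitem[Si]{Si}
H.~Simper, \emph{Local cohomology of certain determinantal thickenings}, arXiv:2209.06738.

\bibitem[We]{We}
J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
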